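\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ctO}{\tilde{\mathcal{O}}}
\newcommand{\cOs}{\mathcal{O}^{*}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lcp}{\mathsf{LCP}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\Sync}{\mathsf{Sync}}
\newcommand{\Anc}{\mathsf{Anc}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\del}{\mathsf{del}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\Ql}[1]{Q^{\leftarrow}_{#1}}
\newcommand{\Qr}[1]{Q^{\rightarrow}_{#1}}
\def\dd{\mathinner{.\,.}}

\newcommand{\defproblem}[3]{
\vspace{2mm}
\noindent\fbox{
\begin{minipage}{0.96\textwidth}
\textsc{#1}\\
{\bf Input:} #2\\
{\bf Output:} #3
\end{minipage}}
\vspace{2mm}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
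\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Elastic-Degenerate String Matching with $k$ Errors\\ in $\cO(nm^{\omega/2+\epsilon}+N)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elastic-degenerate (ED) string of length $n$ and size $N$ lists $n$ finite sets of strings, with $N$ letters in all, and stands for every string obtained by picking one member of each set. In $k$-EDSM, one has to report where a pattern of length $m$ occurs in an ED text with at most $k$ errors. For one edit error, Bernardini et al.~[arXiv 2022] gave algorithms running in $\cO((nm^2+N)\log m)$ or $\cO(nm^3+N)$ time. The best bounds known today for constant $k$ are $\ctO(nm^2+N)$ under edit distance, without the polylog factors if $k=1$ [Pissis et al., CPM 2025], and $\ctO(nm^{1.5}+N)$ under Hamming distance [Gawrychowski et al., CPM 2025]. For $k=0$ the best bound is $\ctO(nm^{\omega-1})+\cO(N)$ [Bernardini et al., SIAM J.~Comput.~2022], where $\omega$ is the matrix multiplication exponent. We solve $k$-EDSM under both distances, on-line and deterministically, in $\cO(nm^{\omega/2+\epsilon}+N)$ time for all constants $k\ge0$ and $\epsilon>0$. This is the first algorithm for edit distance that is subquadratic in $m$ and linear in $N$. Unless $\omega=2$, it is also polynomially faster than the best algorithm for \emph{exact} matching. If $k$ is part of the input, the time grows by a factor of $2^{\cO(k)}$. Finally, we show that an exponent below $\omega/2$ would speed up the detection of directed cycles of every fixed length in sparse graphs.
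\end{abstract}

\section{Introduction}

String matching asks for the occurrences of a pattern in a text. In pangenomics the text is a whole collection of similar sequences, and it pays to store their common parts only once. Iliopoulos et al.~\cite{IKP} proposed \emph{elastic-degenerate} (ED) strings for this purpose. An ED string $\tilde T$ is a sequence of $n$ sets of strings, called \emph{segments}, each of which lists the variants observed at one locus. The total length $N$ of the variants is the \emph{size} of $\tilde T$.

Finding a pattern $P$ of length $m$ in $\tilde T$ is known as ED string matching (EDSM). Since $N$ is usually the dominant parameter, most work seeks bounds of the form $\cO(nm^c+N)$, achieved \emph{on-line}, that is, by answering for each segment before reading the next. Grossi et al.~\cite{Grossi} obtained $c=2$. Aoyama et al.~\cite{Aoyama} used the fast Fourier transform to reach $c=1.5$, up to a logarithmic factor. Bernardini et al.~\cite{SICOMP} used fast matrix multiplication to reach $\ctO(nm^{\omega-1})+\cO(N)$ time, where $\ctO(\cdot)$ hides polylog factors. They also showed that a combinatorial algorithm with $c<1.5$ would refute the Boolean Matrix Multiplication conjecture.

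Approximate matching has remained more expensive. The first algorithms for $k$ errors~\cite{TCS} spend $\Omega(m)$ time on each of the $G$ strings in the text, and $G$ can be as large as $N$. Bernardini, Gabory, Pissis, Stougie, Sweering, and Zuba~\cite{OneError} removed $G$ from the bound for $k=1$. They asked for an $\cO(nm^2+N)$-time algorithm and for an efficient generalization to $k>1$. Pissis, Radoszewski, and Zuba~\cite{PRZ} gave such an algorithm, and obtained $\ctO(nm^2+N)$ time for every constant $k$. Gawrychowski et al.~\cite{GGMPP} then lowered the exponent to $1.5$, for Hamming distance only. Table~\ref{tab:results} collects these bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{Algorithm} & \textbf{Features} & \textbf{Running time}\\
\midrule
Bernardini et al.~\cite{SICOMP} & exact & $\ctO(nm^{\omega-1})+\cO(N)$\\
\midrule
Bernardini et al.~\cite{OneError} & 1 mismatch & $\cO(nm^2+N\log m)$ or $\cO(nm^3+N)$\\
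Gawrychowski et al.~\cite{GGMPP} & 1 mismatch & $\ctO(nm^{1.5})+\cO(N)$\\
Gawrychowski et al.~\cite{GGMPP} & $\cO(1)$ mismatches & $\ctO(nm^{1.5}+N)$\\
\midrule
Bernardini et al.~\cite{TCS} & $k$ errors & $\cO(k^2mG+kN)$\\
Pissis et al.~\cite{PRZ} & $k$ errors & $\ctO(kmG+kN)$\\
Bernardini et al.~\cite{OneError} & 1 error & $\cO((nm^2+N)\log m)$ or $\cO(nm^3+N)$\\
Pissis et al.~\cite{PRZ} & 1 error & $\cO(nm^2+N)$\\
Pissis et al.~\cite{PRZ} & $\cO(1)$ errors & $\ctO(nm^2+N)$\\
\midrule
\textbf{This work} & exact, or $\cO(1)$ errors or mismatches & $\cO(nm^{\omega/2+\epsilon}+N)$\\
\textbf{This work} & $k$ errors or mismatches & $2^{\cO(k)}\cdot\cO(nm^{\omega/2+\epsilon}+N)$\\
\bottomrule
\end{tabular}
\caption{Previous and new bounds for exact and approximate EDSM.}\label{tab:results}
\end{table}

\paragraph{Our Results and Techniques}

We give one algorithm for exact matching, Hamming distance, and edit distance. For constant $k$ it runs in $\cO(nm^{\omega/2+\epsilon}+N)$ time, with no logarithmic factor on $N$. For $k=o(\log m)$ it is slower by a factor of only $m^{o(1)}$. The bound $\omega<2.3714$~\cite{ADWXXZ} gives $\cO(nm^{1.186}+N)$ time. The recently announced bound $\omega\le9/4$~\cite{OpenAI,Pass} gives the exponent $9/8+\epsilon$, where the previous exponents are $2$ for edits, $3/2$ for mismatches, and $5/4$ for exact matching.

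The main task is to extend the active prefixes of $P$ by the strings of one segment. Consider the strings of length about $\ell$. We select about $m/\ell$ \emph{anchors} in $P$ and a constant number in each string, and combine three ingredients.
\begin{enumerate}
\item Alignments through a pair of anchors reduce to Boolean matrix products. For this we use a version of the $k$-errata trees of Cole et al.~\cite{Cole} with polynomially large branching, a trade-off due to Tsur~\cite{Tsur}. Each string of the text is copied $\cO(1)$ times, and the remaining overhead falls on the pattern.
\item If an alignment avoids all pairs of anchors, then we prove that it can be routed through an \emph{exactly} periodic string at no extra cost. Such alignments reduce to products of matrices of polynomials.
\item Each nonzero matrix entry is paid for by $\ell$ letters of the text, so multiplying an $\ell\times\ell$ matrix by at most $\ell$ vectors is free. There are only about $m/\ell$ vectors. Fast matrix multiplication is thus needed only for $\ell\le\sqrt m$, where it costs $m\ell^{\omega-2}\le m^{\omega/2}$.
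\end{enumerate}
The plan of combining anchors, matrix products, and polynomials comes from the exact algorithm of Bernardini et al.~\cite{SICOMP}. Item 3 is what turns their exponent $\omega-1$ into $\omega/2$, and items 1 and 2 make the plan work with errors. Errata trees were first applied to EDSM in~\cite{OneError}. They were combined with synchronizing sets and Lyndon roots by Charalampopoulos et al.~\cite{CKPR} for the longest common substring problem. Item 2 is in the spirit of the structural results of Charalampopoulos et al.~\cite{CKW}, whose Hamming version underlies~\cite{GGMPP}; we prove what we need directly.

We do not prove that our bound is optimal, but we identify two obstacles to improving it (Theorem~\ref{the:barrier}). An exponent below $\omega/2$ would give a faster algorithm for detecting directed cycles. A $2^{o(k)}$ dependency on $k$ would give an almost-linear-time algorithm for unbalanced Orthogonal Vectors.

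\paragraph{Other Related Work}

ED strings are a special case of node-labeled block graphs, in which only some strings of consecutive segments may follow each other. Angrick et al.~\cite{Angrick} classify the complexity of exact matching in such graphs by the number of blocks. For standard strings, the classic algorithm for $k$ errors is that of Landau and Vishkin~\cite{LV}, which we use as a subroutine.

\paragraph{Paper Organization}

Section~\ref{sec:prel} fixes the notation, states the results, and lists the tools we use. Section~\ref{sec:algo} describes the algorithm, for both distances at once. Section~\ref{sec:barrier} contains the two reductions, and Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prel}

For a string $X=X[1]\ldots X[|X|]$, a \emph{cut} is an integer in $[0,|X|]$. The fragment between cuts $i\le j$ is $X(i\dd j]=X[i+1]\ldots X[j]$. We write $\varepsilon$ for the empty string, $X^R$ for the reverse of $X$, $\lcp(X,Y)$ for the length of the longest common prefix, and $\per(X)$ for the smallest period.

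If $q=\per(X)\le|X|/2$, the \emph{root} of $X$ is the lexicographically smallest rotation $Q$ of $X(0\dd q]$. We use the following standard facts~\cite{CHL}. The root is a Lyndon word and has no border, so \emph{distinct occurrences of $Q$ in any string are disjoint}. In $X$, consecutive occurrences of $Q$ are adjacent. Every fragment of $X$ of length at least $2q$ has smallest period $q$ and root $Q$, and contains $Q$. Periods, roots, and occurrences can be computed in linear time. We write $\Ql{a}$ for the suffix of length $a$, and $\Qr{b}$ for the prefix of length $b$, of a long enough power of $Q$.

An \emph{ED string} $\tilde T=\tilde T[1]\ldots\tilde T[n]$ is a sequence of nonempty finite sets of strings. Let $N_t$ be the total length of the strings in $\tilde T[t]$, where $\varepsilon$ counts as $1$, and let $N=\sum_tN_t$. The \emph{language} $\mathcal L(\tilde T)$ consists of all $S_1\cdots S_n$ with $S_t\in\tilde T[t]$. As in~\cite{OneError}, a string has an \emph{occurrence ending at position $t$} if it is a substring of a member of $\tilde T[t]$, or if it equals $XY$, where $X$ is a suffix of a member of $\mathcal L(\tilde T[1\dd t-1])$ and $Y$ is a prefix of a member of $\tilde T[t]$.\footnote{Some papers require $Y\ne\varepsilon$. For that variant, skip the empty prefix in Lemma~\ref{lem:easy}.}

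Throughout, $d$ is either the edit distance $d_E$ or the Hamming distance $d_H$; the latter is $\infty$ for strings of different lengths. An \emph{alignment} transforms one string into another by \emph{edits}: replacements and, for $d_E$ only, insertions and deletions. Both distances obey the triangle inequality, are invariant under reversal, and satisfy
\[
d(ZX,ZY)=d(X,Y),\qquad d(X_1X_2,Y)=\min_{Y=Y_1Y_2}\big(d(X_1,Y_1)+d(X_2,Y_2)\big).
\]

\defproblem{$k$-EDSM}{A string $P$ of length $m$, an ED string $\tilde T$ of length $n$ and size $N$, and an integer $k\ge0$.}{All positions of $\tilde T$ at which an occurrence of some $P'$ with $d(P,P')\le k$ ends (reporting version); or whether there is such a position (decision version).}

We work on the word RAM, and $\omega$ is the matrix multiplication exponent in characteristic zero.

\begin{theorem}\label{the:main}
For every $\epsilon>0$ there is a constant $C$ such that the reporting version of \textsc{$k$-EDSM}, under edit or Hamming distance, can be solved on-line and deterministically in $\cO(C^k(nm^{\omega/2+\epsilon}+N))$ time.
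\end{theorem}

\begin{theorem}\label{the:barrier}
Consider the off-line decision version of \textsc{$k$-EDSM} under either distance, and let $b\ge1$ be a constant.
\begin{enumerate}
\item[(a)] Suppose that it can be solved in $\cO(n^bm^c+N)$ time for some fixed $k\ge0$ and $1\le c<\omega/2$. Then there is $\delta>0$ such that, for every fixed $t\ge3$, a cycle of length $t$ in a directed graph with $\nu$ vertices and at most $\nu^{\omega-1}$ edges can be detected in $\cO(\nu^{\omega-\delta})$ time.
\item[(b)] Suppose that it can be solved in $2^{o(k)}\cdot\cO((nm)^b+N)$ time. Then, for every constant $\gamma>0$, given sets $\mathcal A,\mathcal B\subseteq\{0,1\}^{\lceil\gamma\log|\mathcal A|\rceil}$, an orthogonal pair in $\mathcal A\times\mathcal B$ can be detected in $|\mathcal A|^{o(1)}(|\mathcal A|^b+|\mathcal B|)$ time.
\end{enumerate}
\end{theorem}

For Theorem~\ref{the:main}, fix $\epsilon\in(0,1]$ and put $K=k+1$. We write $\cOs(f)$ for $\cO(C^kf)$, where $C$ depends only on $\epsilon$; this absorbs all factors polynomial in $k$. If $2^k\ge m$, the textbook dynamic program, which computes a column of $m+1$ distances for each letter of the text, takes $\cO(mN)=\cOs(N)$ time. We therefore assume $2^k<m$, so that all our numbers fit in $\cO(1)$ words.

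A deterministic dictionary on $s$ keys with $\cO(1)$-time queries can be built in $\cO(s\log s)$ time~\cite{HMP}. We use such dictionaries for the edges of tries and suffix trees~\cite{Farach}. We also use one to map the input letters to $[1,m+1]$, with a single value for all letters absent from $P$. We need three more tools.

\begin{lemma}[\cite{LV,Ukkonen}]\label{lem:LV}
(i) After linear-time preprocessing of a string over an integer alphabet, $\min(d(X,Y),K)$ can be computed for any two fragments $X,Y$ in $\cO(K^2)$ time.
(ii) Given strings $X,Y$ of length $\cO(D)$, all pairs of prefixes at distance at most $k$ can be listed, with their distances, in $\cO(KD)$ time.
\end{lemma}

\begin{lemma}[Synchronizing sets~\cite{KK}; see also~\cite{EK}]\label{lem:sync}
For an integer $1\le\tau\le m/2$, one can construct in $\cO(m)$ time a set $\Sync\subseteq[0,m-2\tau]$ of size $\cO(m/\tau)$ with the following properties.
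\begin{description}
\item[Consistency:] if $P(y\dd y+2\tau]=P(y'\dd y'+2\tau]$, then $y\in\Sync$ if and only if $y'\in\Sync$.
\item[Density:] for $p\in[0,m-3\tau+1]$, we have $\Sync\cap[p,p+\tau)=\emptyset$ if and only if $\per(P(p\dd p+3\tau-1])\le\tau/3$.
\end{description}
\end{lemma}

\begin{lemma}[Folklore]\label{lem:MM}
Two $q\times q$ matrices whose entries are polynomials of degree at most $h$ with coefficients in $\{0,1\}$ can be multiplied over $\mathbb Z$ in $\cO(q^{\omega+\epsilon}(h+1)\log^{\cO(1)}(q+h+1))$ time.
\end{lemma}

Lemma~\ref{lem:MM} follows by evaluating the entries at a power of two larger than $q(h+1)$ and running a fast bilinear algorithm, with denominators cleared, on top of fast integer multiplication.

Our central subproblem is the approximate form of Active Prefixes Extension~\cite{SICOMP,GGMPP}. In all vectors of distances, entries larger than $k$ are replaced by $\infty$.

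\defproblem{$k$-APE}{A string $P$ of length $m$, a vector $U[0\dd m]$ over $\{0,\ldots,k,\infty\}$, and a set $\cS$ of strings of total length $N$.}{The vector $V[0\dd m]$ with $V[j]=\min\{U[i]+d(S,P(i\dd j]) : S\in\cS,\ 0\le i\le j\}$.}

\begin{proposition}\label{prop:APE}
\textsc{$k$-APE} can be solved in $\cOs(m^{\omega/2+7\epsilon}+N)$ time.
\end{proposition}

\section{$k$-Error and $k$-Mismatch EDSM}\label{sec:algo}

Section~\ref{sec:easy} deals with the strings that an occurrence uses only in part. The rest is \textsc{$k$-APE}. After preparing two tools in Sections~\ref{sec:product} and~\ref{sec:cover}, we split it into an Anchor Case and a Periodic Case. (Our anchors are cuts, whereas the anchor in~\cite{OneError} is a segment.)

The algorithm for \textsc{$k$-APE} starts with $V[j]=\infty$ for all $j$. To \emph{offer} a value $v$ to $j$ means to set $V[j]$ to $\min(V[j],v)$, provided that $v\le k$. The offer is \emph{valid} if $v\ge U[i]+d(S,P(i\dd j])$ for some $S\in\cS$ and $i\le j$. All our offers will be valid, and the optimal value will be among them.

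\subsection{Easy, Prefix, and Suffix Cases}\label{sec:easy}

For a segment $\tilde T[t]$, let $\mathit{easy}_t$ be the minimum of $d(P,S')$ over the substrings $S'$ of its members. Let $\mathit{pre}_t[j]$ be the minimum of $d(P(j\dd m],S')$ over their prefixes, and $\mathit{suf}_t[j]$ the minimum of $d(P(0\dd j],S')$ over their suffixes.

\begin{lemma}\label{lem:easy}
Those of the values $\mathit{easy}_t$, $\mathit{pre}_t[j]$, $\mathit{suf}_t[j]$ that are at most $k$ can be computed in $\cO(m+K^3N_t)$ time.
\end{lemma}
\begin{proof}
Preprocess the concatenation of $P$ and the members of $\tilde T[t]$ by Lemma~\ref{lem:LV}(i). Strings at distance at most $k$ differ in length by at most $k$. Thus each of the $\cO(N_t)$ prefixes and suffixes has to be compared with $\cO(K)$ fragments of $P$, and $P$ has to be compared with $\cO(K)$ substrings starting at each cut.
\end{proof}

\subsection{Batched Products}\label{sec:product}

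The next lemma is the only place where $\omega$ enters.

\begin{lemma}\label{lem:product}
Let $D\ge1$ and $1\le q\le D+1$. Given a list $\cZ$ of $z$ pairs from $[0,D]^2$ and sets $I_1,\ldots,I_r\subseteq[0,D]$, we can compute all sets
\[
J_c=\{b'\in[0,D] : a'\equiv a \ (\mathrm{mod}\ q)\text{ and }a'+b'=a+b\text{ for some }(a,b)\in\cZ,\ a'\in I_c\}
\]
in $\cO(zD+(rD)^{\omega/2+\epsilon})$ time. For $q=D+1$ this means $J_c=\{b:(a,b)\in\cZ\text{ for some }a\in I_c\}$.
\end{lemma}
\begin{proof}
If $r\le q$, we try, for every pair and every $c$, the at most $D/q+1$ possible values of $a'$. This takes $\cO(zD+rD)$ time.

If $r>q$, then $q^2\le r(D+1)$. Let $h=\lfloor D/q\rfloor$. We build a $q\times q$ matrix $M$ and an $r\times q$ matrix $R$ of polynomials in $\xi$ with coefficients in $\{0,1\}$. A pair $(a,b)\in\cZ$ puts the monomial $\xi^{\lfloor a/q\rfloor+\lfloor b/q\rfloor}$ into $M[a\bmod q][b\bmod q]$. An element $a'\in I_c$ puts $\xi^{h-\lfloor a'/q\rfloor}$ into $R[c][a'\bmod q]$. The condition defining $J_c$ says that $a'\equiv a$, $b'\equiv b$, and $\lfloor a'/q\rfloor+\lfloor b'/q\rfloor=\lfloor a/q\rfloor+\lfloor b/q\rfloor$. Hence $b'\in J_c$ if and only if $\xi^{h+\lfloor b'/q\rfloor}$ has a nonzero coefficient in $(RM)[c][b'\bmod q]$.

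Building the matrices takes $\cO(z+rD)$ time. We compute $RM$ by $\lceil r/q\rceil$ applications of Lemma~\ref{lem:MM}. Up to a polylog factor they take $\cO(\frac rq\cdot q^{\omega+\epsilon}\cdot\frac Dq)=\cO(rD\,q^{\omega-2+\epsilon})$ time, which is $\cO((rD)^{\omega/2+\epsilon/2})$ because $q=\cO(\sqrt{rD})$.
\end{proof}

Since $\omega/2\ge1$, a collection of instances with the same $D$ costs $\cO(D\sum z+(D\sum r)^{\omega/2+\epsilon})$ in total.

\subsection{Covering Approximate Prefixes}\label{sec:cover}

Let $\cX$ be a family of strings of length at most $D-k$, and let $\cY$ be a family of at most $m+1$ strings of length exactly $D$. Members of a family are distinct objects, even when they are equal as strings.

\begin{definition}
A \emph{bundle} $\beta$ consists of a \emph{cost} $e_\beta$, some members $X\in\cX$, each with a \emph{position} $\pi_\beta(X)\in[0,D]$, and some members $Y\in\cY$, each with an integer \emph{limit} $\theta_\beta(Y)$. It \emph{certifies} a triple $(X,Y,i)$ if it contains $X$ and $Y$, and $i=\pi_\beta(X)\le\theta_\beta(Y)$. A \emph{$k$-cover} is a list of bundles such that:
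\begin{enumerate}
\item[(C1)] if $\beta$ certifies $(X,Y,i)$, then $d(X,Y(0\dd i])\le e_\beta$;
\item[(C2)] every triple with $i\in[0,D]$ and $d(X,Y(0\dd i])\le k$ is certified by a bundle of cost $d(X,Y(0\dd i])$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cover}
In $\cOs(D(|\cX|+m^{2\epsilon}|\cY|))$ time we can construct a $k$-cover in which each $X\in\cX$ belongs to $\cOs(1)$ bundles and each $Y\in\cY$ belongs to $\cOs(m^\epsilon)$ bundles.
\end{lemma}
\begin{proof}
Let $\alpha=\lceil m^{\epsilon/K}\rceil$, so that $\alpha\ge2$ and $\alpha^K=\cOs(m^\epsilon)$. We describe a recursive procedure that receives $\cX$, $\cY$, and a budget $\kappa$, with $|X|\le D-\kappa$ for all $X\in\cX$, and returns a $\kappa$-cover. Calls with an empty family are skipped.

Sort $\cY$ lexicographically and call the members of ranks $s,2s,\ldots$ \emph{pivots}, where $s=\lceil|\cY|/\alpha\rceil$. There are between $1$ and $\alpha$ pivots, and any run of consecutive non-pivots has fewer than $|\cY|/\alpha$ members. Assign each $X$ to a pivot $H$ that maximizes $\lcp(X,H)$, and let $\cX_H$ be the strings assigned to $H$. The output has three parts.

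\smallskip\noindent\emph{Direct bundles.} For each pivot $H$ and each $\eta\in[-\kappa,\kappa]$ (only $\eta=0$ for $d_H$), create a bundle of cost $|\eta|$. It contains each $X\in\cX_H$ that is a prefix of $H$ and has $|X|+\eta\ge0$, with position $|X|+\eta$. It contains each $Y\in\cY$, with limit $\lcp(Y,H)+\eta$.

\smallskip\noindent\emph{Light calls.} Consider the strings $W=X(0\dd g+1]$, where $X\in\cX_H$ and $g=\lcp(X,H)<|X|$. For each distinct $W$, recurse with budget $\kappa$ on the members of $\cX$ and $\cY$ that start with $W$, and output the resulting bundles. No pivot starts with $W$, so the call receives fewer than $|\cY|/\alpha$ members of $\cY$. Every proper prefix of $W$ is a prefix of a pivot, so no such $W$ is a prefix of another, and each string enters at most one light call.

\smallskip\noindent\emph{Edit calls.} These are made only if $\kappa\ge1$. Fix a pivot $H$. For a string $Z$ with $g=\lcp(Z,H)<|Z|$, define
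\begin{align*}
\rep(Z)&=Z(0\dd g]\cdot H[g+1]\cdot Z(g+1\dd|Z|],\\
\del(Z)&=Z(0\dd g]\cdot Z(g+1\dd|Z|],\\
\ins(Z)&=Z(0\dd g]\cdot H[g+1]\cdot Z(g\dd|Z|].
\end{align*}
For members of $\cY$ we restore the length $D$, by appending an arbitrary letter after $\del$ and dropping the last letter after $\ins$. When an operation is applied to a family, the prefixes of $H$ are left out. For $d_H$ we use only $\rep$. We recurse with budget $\kappa-1$ on the following pairs of families, each with a \emph{shift} $\sigma$:
\begin{enumerate}
\item[(E1)] $(\mathsf{op}(\cX_H),\cY)$ for $\mathsf{op}=\rep,\del,\ins$, with $\sigma=0$;
\item[(E2)] $(\cX_H,\mathsf{op}(\cY))$ for $\mathsf{op}=\rep,\del,\ins$, with $\sigma=0,+1,-1$, respectively;
\item[(E3)] $(\rep(\{X\in\cX_H:\lcp(X,H)=g\}),\ \rep(\{Y\in\cY:\lcp(Y,H)=g\}))$ for each $g$, with $\sigma=0$.
\end{enumerate}
In every returned bundle we replace the modified strings by their originals, add $1$ to the cost, and add $\sigma$ to all positions and limits. We remove the strings $X$ whose position leaves $[0,D]$, and output the bundle.

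\smallskip\noindent\emph{Proof of (C1).} We use induction on the recursion. If a direct bundle certifies $(X,Y,i)$, then $X$ is a prefix of $H$ and $|X|\le\lcp(Y,H)$. So $X$ is a prefix of $Y$, and the distance is $|\eta|$. Light calls need no argument. For (E1), use $d(X,\mathsf{op}(X))\le1$ and the triangle inequality. For (E2), use in the same way that
\[
d\big(Y(0\dd i'+\sigma],\ \mathsf{op}(Y)(0\dd i']\big)\le1\qquad\text{whenever } i',i'+\sigma\in[0,D].
\]
Indeed, the two strings differ by the operation itself if the prefix reaches the modified place, and otherwise by at most a last letter. For (E3), $X$ and $Y$ share their first $g$ letters. If $i\le g$, the replacements do not change the distance. If $i>g$, the new distance is $d(X(g+1\dd|X|],Y(g+1\dd i])$, which is at least the old one minus $1$.

\smallskip\noindent\emph{Proof of (C2).} By (C1), it suffices to find a bundle of cost at most $e=d(X,Y(0\dd i])\le\kappa$. Let $X\in\cX_H$, and put $g=\lcp(X,H)$, $h=\lcp(Y,H)$, and $p=\lcp(X,Y)$. If $p>g$, then $X$ and $Y$ enter the same light call, and we use induction. Otherwise $p=\min(g,h)$. If $p=|X|$, the direct bundle with $\eta=i-|X|$ certifies the triple and has cost $e$.

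We are left with $X=ZcX'$ and $Y=Zc'Y'$, where $|Z|=p$ and $c\ne c'$ are letters; in particular $e\ge1$. Note that $H[p+1]=c'$ if $g<h$, and $H[p+1]=c$ if $h<g$. If $i>p$, one of the three cases below holds by the usual recurrence for edit distance. If $i\le p$, then $Y(0\dd i]$ is a prefix of $Z$ and the second case holds. For $d_H$ the first case always holds. In each case we name a triple at distance $e-1$ in an edit call.
\begin{itemize}
\item $i>p$ and $e=1+d(X',Y(p+1\dd i])$. Take $(\rep(X),Y,i)$ if $g<h$, take $(X,\rep(Y),i)$ if $h<g$, and take $(\rep(X),\rep(Y),i)$ if $g=h$.
\item $e=1+d(ZX',Y(0\dd i])$. Take $(\del(X),Y,i)$ if $g\le h$, and $(X,\ins(Y),i+1)$ if $h<g$. In the latter case the prefix of length $i+1$ of $Zcc'Y'$ is at distance $e-1$ from $X$. Thus $i+1\le|X|+e-1\le D$, and dropping the last letter does not affect it.
\item $i>p$ and $e=1+d(cX',Y(p+1\dd i])$. Take $(X,\del(Y),i-1)$ if $h\le g$, and $(\ins(X),Y,i)$ if $g<h$.
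\end{itemize}
By induction the named triple is certified at cost $e-1$. After the shift, $(X,Y,i)$ is certified at cost $e$.

\smallskip\noindent\emph{Size and time.} A branch of the recursion has at most $k$ edit calls and at most $\log_\alpha(m+1)\le2K/\epsilon$ light calls, so its length is at most $\Delta=k+2K/\epsilon$. From one call, a member of $\cX$ passes to at most one light call and seven edit calls. A member of $\cY$ passes to at most one light call and seven edit calls \emph{per pivot}. Hence the copies of one $X$ appear in at most $8^{\Delta+1}=\cOs(1)$ calls, and those of one $Y$ in $\cOs(\alpha^k)$ calls. A call puts $X$ in $\cO(K)$ direct bundles and $Y$ in $\cO(K\alpha)$ direct bundles. This gives the stated multiplicities.

In each call we build the trie of $\cY$ in $\cO(D|\cY|\log m)$ time, and mark every node on the path of a pivot with one such pivot. Spelling $X$ in the trie finds its pivot and its light call in $\cO(D)$ time. Writing out the direct bundles and the inputs of the edit calls takes $\cO(D(|\cX|+\alpha|\cY|))$ time. Each entry of a bundle is later adjusted at most $\Delta$ times. Summing over the calls gives the time bound.
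\end{proof}

\subsection{Anchor Case}\label{sec:anchor}

\begin{lemma}\label{lem:anchor}
Let $\ell\ge K$, and let $A\subseteq[0,m]$ satisfy $|A|\ell=\cOs(m)$. Let $\mathcal F$ be a list of pairs $(S,x)$, where $S\in\cS$, $|S|\le\ell$, and $x$ is a cut of $S$. In $\cOs(|\mathcal F|\ell+m^{\omega/2+6\epsilon})$ time we can make valid offers after which
\begin{equation}\label{eq:anchor}
V[j]\le U[i]+d(S(0\dd x],P(i\dd y])+d(S(x\dd|S|],P(y\dd j])
\end{equation}
holds for all $(S,x)\in\mathcal F$, $y\in A$, and $i\le y\le j$ for which the right-hand side is at most $k$.
\end{lemma}
\begin{proof}
Let $D=\ell+k$. For $y\in A$, let $L_y$ and $R_y$ be $P(0\dd y]^R$ and $P(y\dd m]$, truncated or padded on the right to length $D$. By Lemma~\ref{lem:cover}, build a \emph{left} $k$-cover for the strings $S(0\dd x]^R$ and $L_y$, and a \emph{right} $k$-cover for the strings $S(x\dd|S|]$ and $R_y$.

For a left bundle $\beta$ and a right bundle $\gamma$, let $A_{\beta\gamma}$ consist of the $y$ with $L_y$ in $\beta$ and $R_y$ in $\gamma$. Let $\cZ_{\beta\gamma}$ list the pairs $(\pi_\beta(S(0\dd x]^R),\pi_\gamma(S(x\dd|S|]))$ over those $(S,x)\in\mathcal F$ whose two halves lie in $\beta$ and $\gamma$. We have
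\[
\sum_{\beta,\gamma}|\cZ_{\beta\gamma}|=\cOs(|\mathcal F|),\qquad D\sum_{\beta,\gamma}|A_{\beta\gamma}|=\cOs(m^{1+2\epsilon}).
\]
To build the lists, enumerate the pairs of bundles of each $(S,x)$ and each $y$, and radix sort them.

For every $(\beta,\gamma)$ with both lists nonempty and every $u\in[0,k]$, apply Lemma~\ref{lem:product} with $q=D+1$ to $\cZ_{\beta\gamma}$ and the sets
\[
I_y=\{a\in[0,D] : a\le\min(y,\theta_\beta(L_y)),\ U[y-a]=u\},\qquad y\in A_{\beta\gamma}.
\]
For each $b\in J_y$ with $b\le\min(m-y,\theta_\gamma(R_y))$, offer $u+e_\beta+e_\gamma$ to $y+b$.

Such an offer comes from some $(S,x)$ and $a\in I_y$ for which $\beta$ certifies $(S(0\dd x]^R,L_y,a)$ and $\gamma$ certifies $(S(x\dd|S|],R_y,b)$. Neither prefix reaches the padding. By (C1), $d(S,P(y-a\dd y+b])\le e_\beta+e_\gamma$, so the offer is valid. Conversely, if the right-hand side of~\eqref{eq:anchor} is at most $k$, then $a=y-i$ and $b=j-y$ are at most $D$. By (C2), there are bundles $\beta,\gamma$ that make us offer this value to $j$. The time is $\cOs(|\mathcal F|\ell+m^{(1+2\epsilon)(\omega/2+\epsilon)})$, and the exponent is at most $\omega/2+6\epsilon$.
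\end{proof}

\subsection{Choosing the Anchors}\label{sec:choose}

Fix an integer $1\le\tau\le m/2$, and put $\ell=6K\tau$ and $D=\ell+k$. In this section and the next we consider the class $\cS_\tau=\{S\in\cS:\ell/2<|S|\le\ell\}$.

The \emph{pieces} of $S\in\cS_\tau$ are the $K$ consecutive fragments of length $3\tau-1$ at the beginning of $S$. The \emph{blocks} of $P$ are the fragments $P(h\tau\dd(h+1)\tau]$. A piece or block is \emph{periodic} if its smallest period is at most $\tau/3$. Its \emph{base} is then the cut of $S$ or $P$ at which the first occurrence of its root inside it starts.

Let $Q$ be a root, and let an occurrence of $Q$ start at cut $x$ of a string $X$. A \emph{chain} is a maximal sequence of adjacent occurrences of $Q$ in $X$. Number the chains from left to right, and take those whose number differs by at most $3k$ from that of the chain containing the occurrence at $x$. We define $\Anc(X,Q,x)$ as the set of starting cuts of the first $K$ and the last $K$ occurrences in each of these chains. It has $\cO(K^2)$ elements and can be computed in $\cO(|X|)$ time.

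\paragraph{Anchors of $P$.} The set $A$ contains the set $\Sync$ of Lemma~\ref{lem:sync}. For each periodic block, with root $Q$ and base $y$, it also contains $\Anc(W_y,Q,y)$. Here $W_y=P(\max(0,y-D)\dd\min(m,y+D)]$ is the \emph{window} of the block, and cuts are given in the coordinates of $P$. We have $|A|=\cO(K^2m/\tau)$, so $|A|\ell=\cOs(m)$, and $A$ is computed in $\cOs(m)$ time.

\paragraph{Anchors of $S$.} A periodic piece with root $Q$ and base $x$ contributes $\Anc(S,Q,x)$. A non-periodic piece $S(f\dd f+3\tau-1]$ is searched for in the suffix tree of $P$. If it has an occurrence $P(p\dd p+3\tau-1]$, then by density there is a smallest $s\in[0,\tau)$ with $p+s\in\Sync$, and the piece contributes the anchor $f+s$. By consistency, $s$ is the same for all occurrences. Thus $S$ has $\cO(K^3)$ anchors, found in $\cOs(\ell)$ time.

\begin{lemma}\label{lem:structure}
Let $S\in\cS_\tau$ and $e=d(S,P(i\dd j])\le k$. At least one of the following holds.
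\begin{description}
\item[Anchor Case:] There are an anchor $x$ of $S$ and $y\in A\cap[i,j]$ with
\[
d(S(0\dd x],P(i\dd y])+d(S(x\dd|S|],P(y\dd j])\le e.
\]
\item[Periodic Case:] There are a periodic piece of $S$ with base $x$, a periodic block with base $y\in[i,j]$ and the same root $Q$, and $a,b,a',b'\in[0,D]$ with $a\equiv a'\pmod{|Q|}$ and $a+b=a'+b'$, such that
\begin{equation}\label{eq:periodic}
d(S(0\dd x],\Ql{a})+d(S(x\dd|S|],\Qr{b})+d(P(i\dd y],\Ql{a'})+d(P(y\dd j],\Qr{b'})\le e.
\end{equation}
\end{description}
\end{lemma}
\begin{proof}
Fix an alignment of $S$ and $P(i\dd j]$ with $e$ edits. A fragment of either string is \emph{copied} if it is matched letter by letter to an equal fragment of the other, with no edit inside. Among disjoint fragments of one string, at most $e$ are not copied. Hence some piece $F$ of $S$ is copied. If $F$ is not periodic, the alignment maps the anchor contributed by $F$ to an element of $\Sync$, and we are in the Anchor Case.

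Suppose that $F$ is periodic, with root $Q$ and base $x$, and put $q=|Q|$. The image of $F$ in $P$ contains a block. This block is periodic with root $Q$; let $y$ be its base. Since $j-i\le D$, the window $W_y$ contains $P(i\dd j]$.

A \emph{checkpoint} is a copied occurrence of $Q$, viewed in both strings. Occurrences of $Q$ are disjoint, so the checkpoints give factorizations
\[
S=S_0\,Q\,S_1\,Q\cdots Q\,S_h,\qquad P(i\dd j]=P_0\,Q\,P_1\,Q\cdots Q\,P_h.
\]
We call $(S_t,P_t)$ the $t$th \emph{gap}, and $S_t$ and $P_t$ its \emph{sides}. If $e_t$ edits fall in this gap, then $d(S_t,P_t)\le e_t$ and $\sum_te_t=e$. No occurrence of $Q$ inside a side is copied. Both $x$ and $y$ start checkpoints, which we call the \emph{base checkpoints}; they may coincide. They lie within $F$, so all gaps between them are empty.

A side of gap $t$ is \emph{clean} if it is a suffix of a power of $Q$ (for $t=0$), a prefix of a power of $Q$ (for $t=h$), or a possibly empty power of $Q$ (for $0<t<h$). A gap is \emph{dirty} if neither side is clean.

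\smallskip\noindent\emph{No gap is dirty.} Let $Z_t$ be a clean side of gap $t$, and let $Z=Z_0QZ_1\cdots QZ_h$. Since $Z_t$ equals $S_t$ or $P_t$, we have $d(S_t,Z_t)+d(P_t,Z_t)\le e_t$. Cutting $Z$ just before the base checkpoint of $x$ gives $Z=\Ql{a}\Qr{b}$. Cutting it just before that of $y$ gives $Z=\Ql{a'}\Qr{b'}$. Here $a\equiv a'\equiv|Z_0|\pmod q$ and $a+b=a'+b'=|Z|\le|S|+k\le D$. Summing over the gaps proves~\eqref{eq:periodic}.

\smallskip\noindent\emph{Some gap is dirty.} It lies to the right or to the left of both base checkpoints. Assume the former; the other case is symmetric. Take the first dirty gap to the right of them, and let $c$ be the checkpoint just before it. Let $X$ be either $S$ or $W_y$, and consider the chains in $X$.

First, $c$ is among the last $K$ occurrences of its chain. Otherwise $c$ is followed in $X$ by $Q^K$. Let $B$ be the side of the dirty gap that lies in $X$. If $|B|\ge Kq$, then $B$ contains $K$ disjoint occurrences of $Q$, and one of them is copied, which is impossible. So $B$ is a proper prefix of $Q^K$. If the gap is the last one, $B$ is clean. If not, the next checkpoint starts inside this $Q^K$, so it coincides with one of the $K$ occurrences, and $B$ is a power of $Q$. Either way we contradict the choice of the gap.

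Second, at most $3k$ chains begin after the base checkpoint of $X$ and no later than $c$. Every gap $t$ between these two checkpoints has a clean side $Q^s$. None of these $s$ occurrences is copied, so $s\le e_t$. Both sides therefore have length at most $sq+e_t\le2e_tq$. In particular they contain at most $2e_t$ occurrences of $Q$, and they are empty if $e_t=0$. A chain can begin only inside a side, or at a checkpoint that follows a nonempty side. So gap $t$ accounts for at most $3e_t$ beginnings.

Thus $c$ starts at an element of $\Anc(S,Q,x)$ in $S$, and at an element of $\Anc(W_y,Q,y)$ in $P$. The alignment passes through this pair of cuts, and we are in the Anchor Case.
\end{proof}

\subsection{Periodic Case}\label{sec:periodic}

\begin{lemma}\label{lem:periodic}
In $\cOs(|\cS_\tau|\ell+m^{\omega/2+\epsilon})$ time we can make valid offers after which $V[j]\le U[i]+e$ holds whenever $S$, $i$, $j$ are in the Periodic Case of Lemma~\ref{lem:structure} and $U[i]+e\le k$.
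\end{lemma}
\begin{proof}
Insert the roots of the periodic blocks, whose total length is at most $m$, into a trie. Use it to group the periodic blocks and pieces by root. Pieces whose root belongs to no block are ignored. Fix a root $Q$.

For each piece with root $Q$ and base $x$ in a string $S$, use Lemma~\ref{lem:LV}(ii) to list the $\cO(K^2)$ pairs $(a,b)$ with
\[
v=d(S(0\dd x],\Ql{a})+d(S(x\dd|S|],\Qr{b})\le k,
\]
and add each of them to a list $\cZ_{Q,v}$. For each block with root $Q$ and base $y$, use the same lemma to compute
\[
U_y[a']=\min_{i\le y}\big(U[i]+d(P(i\dd y],\Ql{a'})\big)\qquad\text{for all }a'\in[0,D],
\]
and to list all $(b',j)$ with $b'\in[0,D]$ and $d(P(y\dd j],\Qr{b'})\le k$. This takes $\cOs(\ell)$ time per piece and per block.

For all $u,v\in[0,k]$, apply Lemma~\ref{lem:product} with $q=|Q|$ to $\cZ_{Q,v}$ and the sets $I_y=\{a':U_y[a']=u\}$, one for each block with root $Q$. For each listed $(b',j)$ with $b'\in J_y$, offer $u+v+d(P(y\dd j],\Qr{b'})$ to $j$.

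If $a\equiv a'\pmod q$ and $a+b=a'+b'$, then $\Ql{a}\Qr{b}$ and $\Ql{a'}\Qr{b'}$ are the same string $Z$. An offer is therefore at least $U[i]+d(S,Z)+d(Z,P(i\dd j])$ for some $S$ and $i$, and it is valid by the triangle inequality. Conversely, in the Periodic Case we offer to $j$ at most $U[i]$ plus the left-hand side of~\eqref{eq:periodic}. Over all instances of Lemma~\ref{lem:product} we have $\sum z=\cOs(|\cS_\tau|)$ and $D\sum r=\cOs(Dm/\tau)=\cOs(m)$, which gives the time bound.
\end{proof}

\subsection{Wrapping-up}\label{sec:wrap}

\begin{proof}[Proof of Proposition~\ref{prop:APE}]
Discard the strings longer than $m+k$. For the strings of length at most $3K$, including $\varepsilon$, apply Lemma~\ref{lem:anchor} with $\ell=3K$, $A=[0,m]$, and the pairs $(S,0)$. Taking $y=i$ in~\eqref{eq:anchor} shows that this handles them completely.

Every other string lies in exactly one class $\cS_\tau$ with $\tau\in\{1,2,4,\ldots\}$. If the class is nonempty, then $3K\tau<m+k\le Km$, so $\tau<m/3$. For each of these $\cO(\log m)$ classes, compute the anchors as in Section~\ref{sec:choose}. Apply Lemma~\ref{lem:anchor} to $A$ and all pairs of a string and one of its anchors, and then apply Lemma~\ref{lem:periodic}. All offers are valid. By Lemma~\ref{lem:structure}, every finite entry of the correct output is offered.

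A class costs $\cOs(|\cS_\tau|\ell+m^{\omega/2+6\epsilon})$ time, and $|\cS_\tau|\ell$ is at most twice the total length of its strings. The sum is $\cOs(N+m^{\omega/2+7\epsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $U_t[j]$ be the smallest distance between $P(0\dd j]$ and a suffix of a member of $\mathcal L(\tilde T[1\dd t])$, with $U_0[j]=d(P(0\dd j],\varepsilon)$. When $\tilde T[t]$ arrives, we apply Lemma~\ref{lem:easy}. We report $t$ if and only if $\mathit{easy}_t\le k$ or $U_{t-1}[j]+\mathit{pre}_t[j]\le k$ for some $j$; this restates the definition of an occurrence.

A suffix of a member of $\mathcal L(\tilde T[1\dd t])$ is either a suffix of some $S\in\tilde T[t]$, or it has the form $XS$ with $X$ a suffix of a member of $\mathcal L(\tilde T[1\dd t-1])$. Hence $U_t$ is the entrywise minimum of $\mathit{suf}_t$ and the output of \textsc{$k$-APE} on $U_{t-1}$ and $\tilde T[t]$. The segment costs $\cOs(m^{\omega/2+7\epsilon}+N_t)$ time. It remains to sum over $t$ and replace $\epsilon$ by $\epsilon/7$.
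\end{proof}

\section{Barriers to Further Improvement}\label{sec:barrier}

For fixed $t$, a directed cycle of length $t$ in a graph with $\nu$ vertices and edge set $E$ can be detected in $\ctO(\nu|E|)$ or $\nu^{\omega+o(1)}$ time~\cite{AYZ}. The two bounds meet at $|E|=\nu^{\omega-1}$. The known bounds in terms of $|E|$ alone approach $|E|^2$ as $t$ grows~\cite{DVW}, so for $\omega>2$ they do not help at this density. We know of no algorithm that meets the conclusion of Theorem~\ref{the:barrier}(a).

Our reduction for part (a) extends the reduction from triangle detection in~\cite{SICOMP}, from which we borrow the encoding of edges by runs of a letter and the idea of skipping over the pattern. Part (b) adapts the known reduction from Orthogonal Vectors to Hamming nearest neighbors~\cite{AW}. Both use an alphabet of polynomial size and the following gadget.

\begin{lemma}\label{lem:select}
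Given strings $B_1,\ldots,B_r$ and an ED string $\tilde M$, let $P^\circ=\diamond^KB_1\diamond^K\cdots\diamond^KB_r\diamond^K$ and $P=\triangleright^KP^\circ\triangleleft^K$, where $\diamond,\triangleright,\triangleleft$ are new letters. By adding $\cO(\log m)$ segments of total size $\cO(m\log m)$ to $\tilde M$, we can construct an instance $(P,\tilde T)$ of \textsc{$k$-EDSM} such that:
\begin{enumerate}
\item[(i)] if some member of $\mathcal L(\tilde M)$ is within distance $k$ of some $B_s$, then the answer is YES;
\item[(ii)] if the answer is YES, then some member of $\mathcal L(\tilde M)$ is within distance $k$ of a substring of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tilde J$ have one segment for each $h=\lfloor\log_2|P^\circ|\rfloor,\ldots,0$, consisting of $\varepsilon$ and all fragments $P^\circ(x2^h\dd(x+1)2^h]$. Then $\mathcal L(\tilde J)$ contains every prefix of $P^\circ$. Define $\tilde J'$ symmetrically for suffixes, and let $\tilde T=\{\triangleright^K\}\,\tilde J\,\tilde M\,\tilde J'\,\{\triangleleft^K\}$. Property (i) is immediate. For (ii), a string within distance $k$ of $P$ contains both $\triangleright$ and $\triangleleft$. Its occurrence thus spans all of $\tilde M$, and we restrict the alignment to that part.
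\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:barrier}(a)]
Color-coding~\cite{AYZ} reduces the task to $\cO(\log\nu)$ instances of the following problem: given nonempty sets $E_1,\ldots,E_t\subseteq E$, are there vertices $v_0,\ldots,v_t$ with $v_t=v_0$ and $(v_{h-1},v_h)\in E_h$ for all $h$?

Fix $s\le\nu$, let $\ell=\lceil\nu/s\rceil$, and identify the vertices with pairs $(x,p)\in[1,s]\times[1,\ell]$. Let $W$ be the concatenation of the strings $\mathtt a^\ell\langle x,y\rangle\mathtt a^\ell$ over all $x,y\in[1,s]$, where each $\langle x,y\rangle$ is a new letter. For a vertex $v=(x,p)$, let $\mathit{In}(v)$ consist of the $s$ prefixes of $W$ that end $p$ letters before a letter of the form $\langle x,\cdot\rangle$. Let $\mathit{Out}(v)$ consist of the $s$ suffixes of $W$ that start $p$ letters after a letter of the form $\langle\cdot,x\rangle$. For an edge from $v=(x,p)$ to $w=(y,p')$, let $F(v,w)=\mathtt a^p\langle x,y\rangle\mathtt a^{p'}$.

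The string $F(v,w)$ occurs exactly once in $W$. The sets $\mathit{In}(\cdot)$ are pairwise disjoint, and so are the sets $\mathit{Out}(\cdot)$. Consequently,
\begin{equation}\label{eq:edge}
W\in\mathit{In}(v')\cdot F(v,w)\cdot\mathit{Out}(w')\quad\text{if and only if}\quad v'=v\text{ and }w'=w.
\end{equation}
Take new letters $\#$, $\mathtt y$, $\mathtt z$, and letters $[v]$, $[v]'$ for every vertex $v$. Let $B_v=[v]\,(W\#)^{t-1}W\,[v]'\,\mathtt y^k$, and let
\[
\tilde M=\mathit{First}\cdot F(E_1)\cdot\mathit{Link}\cdot F(E_2)\cdots\mathit{Link}\cdot F(E_t)\cdot\mathit{Last}\cdot\{\mathtt z^k\},
\]
where $F(E_h)=\{F(v,w):(v,w)\in E_h\}$ and
\[
\mathit{First}=\bigcup_v[v]\cdot\mathit{In}(v),\qquad
\mathit{Link}=\bigcup_v\mathit{Out}(v)\cdot\#\cdot\mathit{In}(v),\qquad
\mathit{Last}=\bigcup_v\mathit{Out}(v)\cdot[v]'.
\]
Apply Lemma~\ref{lem:select}. By~\eqref{eq:edge}, a closed walk from $v$ gives a member of $\mathcal L(\tilde M)$ that differs from $B_v$ only in the last $k$ letters. Conversely, suppose that $M\mathtt z^k\in\mathcal L(\tilde M)$ is within distance $k$ of a substring of $P$. The letter $\mathtt z$ does not occur in $P$, so its copies use up all $k$ edits, and $M$ is a substring of $P$. The only letters of $M$ of the form $[\cdot]$ or $[\cdot]'$ are its first and its last, so $M=[v](W\#)^{t-1}W[v]'$ for some $v$. Splitting at the letters $\#$ and applying~\eqref{eq:edge} $t$ times gives a closed walk.

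We have $|W|=\cO(s\nu)$, so $m=\cO(s\nu^2)$, $n=\cO(\log\nu)$, and $N=\cO(m\log m+|E|\nu/s+s^3\nu^2)$. The total time is thus $\ctO((s\nu^2)^c+\nu^\omega/s+s^3\nu^2)$. Since $\omega>2c\ge2$, we can choose $\eta>0$ with $(2+\eta)c<\omega$ and $2+3\eta<\omega$. Taking $s=\lceil\nu^\eta\rceil$ gives an exponent below $\omega$ that does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:barrier}(b)]
Let $k\ge1$ be the dimension. Encode the $h$th coordinate of a vector from $\mathcal A$ by $\mathtt p_h\mathtt q_h$ if it is $0$, and by $\mathtt r_h\mathtt y$ if it is $1$. For a vector from $\mathcal B$, use $\mathtt r_h\mathtt q_h$ and $\mathtt p_h\mathtt z$, respectively. For $u\in\mathcal A$ and $v\in\mathcal B$, exactly $k-\langle u,v\rangle$ of the $2k$ letters encoding $v$ occur in the encoding of $u$, and they occur at the same positions.

Apply Lemma~\ref{lem:select}, with the encodings of $\mathcal A$ as the strings $B_s$ and the encodings of $\mathcal B$ as the only segment of $\tilde M$. An orthogonal pair has encodings at Hamming distance $k$, so the answer is YES. Conversely, if the encoding of $v$ is within distance $k$ of a substring of $P$, then at least $k$ of its letters are matched. They are all matched within the encoding of a single $u$, because crossing $\diamond^K$ costs $K$ edits. Hence $\langle u,v\rangle=0$. Finally, $m=\cO(k|\mathcal A|)$, $n=\cO(\log m)$, $N=\cO(m\log m+k|\mathcal B|)$, and $2^{o(k)}=|\mathcal A|^{o(1)}$.
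\end{proof}

\section{Open Questions}\label{sec:open}

Theorem~\ref{the:barrier} relates our bound to other problems, but it is not a proof of optimality. The following questions remain.
\begin{enumerate}
\item Is $\omega/2$ the right exponent? In Lemma~\ref{lem:product}, the bottleneck is the product of a $p\times p$ Boolean matrix with $p^{\omega-1}$ nonzero entries and a dense $p\times p$ matrix, for $p$ close to $\sqrt m$. Can it be computed in $\cO(p^{\omega-\delta})$ time for some $\delta>0$?
\item Our constant $C$ grows exponentially with $1/\epsilon$. What is the best base for the dependency on $k$?
\item Can $k$ edits be handled in $\ctO(nm^{1.5})+\cO(N)$ time by an algorithm that is competitive in practice?
\end{enumerate}

\end{document}
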